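\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\title{Spanning trees in biased Maker-Breaker games:\\ the threshold bias and fast strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree on $n$ vertices with maximum degree $\Delta$. We study the $(1:b)$ Maker-Breaker game on the edges of $K_n$ in which Maker has to claim a copy of $T$. We prove that Maker wins within $n+o(n)$ moves whenever $b\Delta^2\le n/\log^{12}n$. The exponents of $b$ and $\Delta$ cannot be lowered. For bounded $\Delta$ we prove that Maker wins whenever $b\le(1-\varepsilon)n/\log n$, and that he does so within $n+O(\sqrt{nb\log n})$ moves. Thus every spanning tree of bounded degree has threshold bias $(1+o(1))n/\log n$, which solves a problem of Ferber, Hefetz and Krivelevich asymptotically.
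\end{abstract}

\section{Introduction}

A Maker-Breaker game is given by a finite set, the \emph{board}, and a family of its subsets, the \emph{winning sets}. In the $(1:b)$ game the players alternately take unclaimed elements of the board, Maker one per turn and Breaker $b$ per turn. The number $b$ is Breaker's \emph{bias}. Maker wins if he comes to own a whole winning set, and otherwise Breaker wins. Our results hold whichever player starts.

Fix a tree $T$ on $n$ vertices. The tree embedding game $\mathcal T_n$ has board $E(K_n)$, and its winning sets are the copies of $T$. Ferber, Hefetz and Krivelevich~\cite{FHK} asked which trees Maker can build, against which bias, and how quickly. Maker needs at least $n-1$ moves, and Chv\'atal and Erd\H os~\cite{CE} showed that Breaker can isolate a vertex if $b\ge(1+\varepsilon)n/\log n$. The main theorem of~\cite{FHK} states that Maker wins within $n+o(n)$ moves if $b\le n^\alpha$ and $\Delta(T)\le n^\varepsilon$, where $\alpha<0.005$ and $\varepsilon<0.05$. That paper also poses the problem of finding the largest bias against which Maker can build a tree of bounded degree.

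For the Hamilton path the answer is $(1+o(1))n/\log n$, by a theorem of Krivelevich~\cite{K11}, and a fast strategy at this bias is given in~\cite{Brustle}. Ferber, Krivelevich and Naves~\cite{FKN} reached a bias of order $n/\log n$ for trees of bounded degree that have a bare path of linear length. When $b=1$, every tree of bounded degree can be built in $n+1$ moves~\cite{CFGHL}. Several further results let Maker build all trees of maximum degree $\Delta$ at once, without a comparable bound on the time. Improving on Johannsen, Krivelevich and Samotij~\cite{JKS}, Han and Yang~\cite{HY} showed that this is possible if
$b\cdot\min\{\Delta\sqrt n,\Delta^{5\sqrt{\log n}}\}\le cn/\log n$.
Adamski et al.~\cite{Adamski} showed that it is possible if $b=1$ and $\Delta\le cn/\log n$.

Our first result extends the theorem of~\cite{FHK} to all exponents with $\alpha+2\varepsilon<1$.

\begin{theorem}\label{general}
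Let $n$ be sufficiently large and let $T$ be a tree on $n$ vertices with maximum degree at most $\Delta$. If $b\Delta^2\le n/\log^{12}n$, then Maker wins the $(1:b)$ game $\mathcal T_n$ within $n+O(n/\log n)$ moves.
\end{theorem}

For a given tree, this includes the range of~\cite{HY}, except when $\Delta$ is within a polylogarithmic factor of $\sqrt n$. Our second result determines the threshold bias of every tree of bounded degree.

\begin{theorem}\label{sharp}
For all $\Delta\ge2$ and $\varepsilon>0$ there is a constant $C$ such that the following holds for sufficiently large $n$. If $T$ is a tree on $n$ vertices with maximum degree at most $\Delta$ and $b\le(1-\varepsilon)n/\log n$, then Maker wins the $(1:b)$ game $\mathcal T_n$ within $n+C\sqrt{nb\log n}$ moves.
\end{theorem}

The number of moves is thus $n+o(n)$ for $b=o(n/\log n)$, and $O(n)$ in the whole range.

By analogy with random graphs~\cite{K10}, one might expect Maker to win whenever $b\Delta\le cn/\log n$. This is false.

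\begin{proposition}\label{breaker}
For every $r\ge2$ there is a constant $C_r$, with $C_2=4$, such that the following holds for sufficiently large $n$. If $b\ge C_rn^{1-1/(r-1)}$, then Breaker wins the $(1:b)$ game $\mathcal T_n$ for every tree $T$ of radius at most $r$. There are such trees with maximum degree at most $n^{1/r}+2$.
\end{proposition}

In particular, bias $4$ suffices to stop a tree of maximum degree about $\sqrt n$. Hence both intercepts of the line $\alpha+2\varepsilon=1$ are best possible. We do not determine the exact boundary between them.

Several of our tools have earlier sources. We grow trees in expanders by the method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Haxell}, with the removal of leaves introduced by Glebov, Johannsen and Krivelevich (see~\cite{Mont}). Our covering lemma follows the scheme of one of Montgomery~\cite{Mont}, with a more economical dependence on $\Delta$. The shrinking sets in Section~\ref{sec:sharp} are modelled on iterative absorption~\cite{BGKLMO}. Bare paths are handled with linking systems. These were built in expanders from sorting networks, with polylogarithmic length, in~\cite{HMMP,DMMPS}, and with optimal length in random graphs by Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ}. We need length $O(\log n/\log d)$ using nothing but expansion by a factor $d$. We obtain it from the pigeonhole principle and character bounds for the symmetric group.

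Section~\ref{sec:tools} contains the auxiliary results. Theorems~\ref{general} and~\ref{sharp} are proved in Sections~\ref{sec:general} and~\ref{sec:sharp}. In Section~\ref{sec:open} we prove Proposition~\ref{breaker} and list the questions that remain.

\subsection{Notation and terminology}

Logarithms are natural, $n$ is large, and we ignore rounding where it does not matter. For a set $A$ of vertices, $\Gamma(A)$ is the union of their neighborhoods; it may intersect $A$. Maker's graph is $M$. An edge is \emph{available} if Breaker has not claimed it. If Maker is told to claim an edge that he already owns, or to do nothing, he makes an arbitrary move.

A path in a tree is \emph{bare} if its interior vertices have degree two. For a rooted forest $F$, let $|F|$ be the number of non-root vertices. The \emph{standard order} lists these vertices by depth-first search, one component at a time, visiting the children of each vertex in increasing order of the sizes of their subtrees. A \emph{prefix} consists of the roots and an initial segment of this order. A vertex of a prefix is \emph{open} if it has a child outside the prefix. A vertex of the host graph is \emph{unused} if it is not the image of a vertex of $T$.

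We construct embeddings by means of \emph{requests}. A vertex $v$ that makes a request is \emph{supplied} with a neighbor which nobody holds, and $v$ then \emph{holds} this neighbor until it is \emph{released}. To embed a vertex \emph{by a request} is to map it to a vertex supplied to the image of its parent. We will answer requests both in a fixed graph and during a game.

\section{Auxiliary results}\label{sec:tools}

We begin with two facts about trees. The second is Lemma~2.1 of~\cite{K10}.

\begin{lemma}\label{trees}
\begin{enumerate}
\item[(i)] A prefix of a rooted forest on at most $n$ vertices has at most $2\log n$ open non-root vertices.
\item[(ii)] A tree with $n'$ vertices and at most $l$ leaves has at least $n'/(\lambda+1)-2l$ vertex-disjoint bare paths of length $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (i)]
These open vertices lie on the path from a root to the last vertex $v$ of the prefix. If $u\ne v$ is one of them, then the subtree of the next vertex on the path is at most half as large as that of $u$. So there are at most $\log_2n+1$ of them.
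\end{proof}

\subsection{Expansion and requests}

A pair $(W,U)$ of vertex sets in a graph is \emph{$\mu$-joined} if there is an edge between any two disjoint sets $A\subseteq W$ and $A'\subseteq U$ of size $\mu$. We say that $W$ \emph{$(d,\mu)$-expands into} $U$ if $|\Gamma(A)\cap U|\ge d|A|$ for all $A\subseteq W$ with $|A|\le2\mu$. If each of $r$ sets $(rd,\mu)$-expands into $U$, then their union $(d,\mu)$-expands into $U$. The next three lemmas are versions of standard facts; compare~\cite{Mont}.

\begin{lemma}\label{clean}
Let $r\le4$ and let $(W_i,U_i)$, $1\le i\le r$, be $\mu$-joined pairs with $|U_i|\ge20d\mu$. There is a set $Z\subseteq\bigcup W_i$ of size at most $r\mu$ such that $W_i\setminus Z$ $(d,\mu)$-expands into $U_i\setminus Z$ for every $i$.
\end{lemma}

\begin{proof}
Choose disjoint sets $Z_i\subseteq W_i$ of size at most $\mu$, with union $Z$, such that every $Z_i$ has at most $d|Z_i|$ neighbors in $U_i\setminus Z$. Subject to this let $Z$ be maximal. Suppose that $A\subseteq W_i\setminus Z$ has size at most $2\mu$ and fewer than $d|A|$ neighbors in $U_i\setminus Z$. Then $A'=Z_i\cup A$ has at most $d|A'|\le3d\mu$ neighbors there, and $|A'|>\mu$ by maximality. As the pair is $\mu$-joined, $A'$ has at least $|U_i|-\mu-|Z\cup A|\ge|U_i|-7\mu$ neighbors in $U_i\setminus Z$, a contradiction.
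\end{proof}

\begin{lemma}\label{hall}
Let $P$ and $W$ be disjoint sets of equal size. If $(P,W)$ is $\mu$-joined and each of the two sets $(1,\mu)$-expands into the other, then there is a perfect matching between them.
\end{lemma}

\begin{proof}
Otherwise Hall's theorem gives $A\subseteq P$ and $A'\subseteq W$ with $|A|+|A'|>|P|$ and no edge between them. One of these sets has size less than $\mu$, and this set fails to expand.
\end{proof}

\begin{lemma}\label{supply}
Suppose that $(W,U)$ is $\mu$-joined and that $W$ $(d,\mu)$-expands into $U$. Then requests by vertices of $W$ can be answered with vertices of $U$, with arbitrary releases in between, as long as no vertex is to hold more than $d$ vertices and at most $|U|-5d\mu$ vertices are held. At all times, the set of vertices of $W$ that hold nothing $(d,\mu)$-expands into the set of vertices of $U$ that are not held.
\end{lemma}

\begin{proof}
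Let $U'$ be the set of vertices of $U$ that are not held, let $h(v)$ be the number of vertices held by $v$, and put
\[
f(A)=|\Gamma(A)\cap U'|-\sum_{v\in A}(d-h(v)).
\]
We maintain $f(A)\ge0$ for all $A\subseteq W$ with $|A|\le2\mu$. This is true initially, and a release does not decrease $f$. Call such a set \emph{tight} if $f(A)=0$. If $\mu\le|A|\le2\mu$, then $\Gamma(A)$ misses fewer than $3\mu$ vertices of $U$, so $f(A)>5d\mu-3\mu-2d\mu\ge0$. Tight sets therefore have size less than $\mu$. Since $f$ is submodular, the union of two tight sets is tight.

Suppose that $v$ makes a request, where $h(v)<d$. The union $A_0$ of all tight sets avoiding $v$ is tight. As $f(A_0\cup\{v\})\ge0$, the vertex $v$ has a neighbor $u\in U'\setminus\Gamma(A_0)$, which we supply. This lowers $f(A)$, by one, only if $u\in\Gamma(A)$ and $v\notin A$. No such set was tight.
\end{proof}

\subsection{Guarding vertices and building expanders}

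Consider $p$ boxes, where box $i$ has weight zero and a \emph{demand} $D_i\ge1$. In each round an adversary adds total weight at most $\beta$ to the active boxes, and may then activate further boxes. If there is an active box, the player \emph{serves} one. Box $i$ is retired once it has been served $D_i$ times. The following lemma is a variant of the box games in~\cite{GS,FKN}, proved with the potential used in~\cite{FHK}.

\begin{lemma}\label{box}
For every $\gamma>0$ there is $K=K(\gamma)$ such that the player can keep the weight of every active box $i$ at most $(1+\gamma)\beta(\log p+KD_i)$.
\end{lemma}

\begin{proof}
Define $\kappa$ by $1-e^{-\kappa}=1/(1+\gamma)$. A box of weight $w$ that has been served $j$ times has score $w/((1+\gamma)\beta)-\kappa j$. The player serves an active box of largest score $x$. Consider the sum of $e^{\mathrm{score}}$ over the boxes that are not retired. Since $e^{y+\delta}-e^y\le\delta e^{y+\delta}$, the adversary's last move increased this sum by at most $e^x/(1+\gamma)$. The service decreases it by at least as much. So the sum is at most $p$ after each round, and no score exceeds $\log p+1$. Take $K=\kappa+1$.
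\end{proof}

We now describe a routine that we call \emph{guarding}, with parameters $\theta$ and $D$. Maker keeps a set $\Phi$ of unused vertices, called \emph{fresh}. A vertex becomes \emph{dangerous} when, at the end of a move of Breaker, its degree in Breaker's graph is at least $\theta$. Maker joins every dangerous vertex to $D$ fresh vertices, which form its \emph{star} and leave $\Phi$. These moves take priority over all others. A request by a dangerous vertex is answered with a vertex of its star that has not been supplied before. For a request by any other vertex, Maker claims an edge to a fresh vertex, which leaves $\Phi$. Released vertices do not return to $\Phi$. When Maker starts a new component of a forest, he maps its root to a fresh vertex, which also leaves $\Phi$.

\begin{lemma}\label{guard}
Suppose that at most $q$ vertices become dangerous and that at all times
\[
|\Phi|>\theta+b+q+1+(1+\gamma)b(\log n+KD).
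\]
Then Maker can guard, at a cost of at most $qD$ moves. Every vertex can make $D$ requests, and all supplied vertices are distinct.
\end{lemma}

\begin{proof}
Give each vertex a box of demand $D$, activated when the vertex becomes dangerous. Its weight is the number of edges that Breaker subsequently claims between this vertex and vertices that are not yet dangerous. Each edge counts for at most one box, so Lemma~\ref{box} applies with $\beta=b$. A vertex whose star is incomplete has Breaker degree at most $\theta+b+q$ plus its weight. It therefore has an available edge to $\Phi$, as does every vertex that is not dangerous.
\end{proof}

Maker may also keep up to four disjoint sets of fresh vertices. A star then has $D$ vertices in each set, and each request names one of the sets. The lemma remains true, with $4D$ in place of $D$ in the bounds.

\begin{lemma}\label{join}
Let $W$ and $U$ have size at most $y$, and let $\mu\le y$. Suppose that at most $\mu^2/2$ pairs in $W\times U$ are Breaker's edges while Maker makes his next $\lceil4y^3/\mu^2\rceil$ moves other than guarding moves.
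\begin{enumerate}
\item[(i)] With probability at least $1-e^{-y/2}$, Maker can use these moves to make $(W,U)$ $\mu$-joined in $M$.
\item[(ii)] Suppose also that $|U|\ge40d\mu$ and that each vertex of $W$ can make $2d$ requests that are answered with distinct vertices of $U$. Then at most $2d\mu$ requests in total make $W$ $(d,\mu)$-expand into $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each move Maker picks a uniformly random pair in $W\times U$ and claims it if it is an available edge. For fixed disjoint sets $A\subseteq W$ and $A'\subseteq U$ of size $\mu$, each attempt joins them with probability at least $\mu^2/(2y^2)$. The probability that some pair of sets is never joined is at most $4^ye^{-2y}\le e^{-y/2}$. For (ii), apply Lemma~\ref{clean} with $2d$ in place of $d$, and let each vertex of $Z$ make $2d$ requests. Both $Z$ and $W\setminus Z$ then $(2d,\mu)$-expand into $U$.
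\end{proof}

Our strategies use this lemma at most $\log n$ times, always with $y\ge n^{0.4}$. So they succeed in the stated time with positive probability against every strategy of Breaker. Since the game is finite and has perfect information, Maker then has a deterministic strategy that wins in the same time.

\subsection{Covering a prescribed set}

The next lemma is used both in a fixed graph and during the game. In a fixed graph every edge is \emph{usable}. During the game the usable edges are the available ones, and Maker claims them when they are needed. In either setting, a pair that is not usable never becomes usable.

\begin{lemma}\label{cover}
Let $\Delta\ge2$ and $k\ge2\Delta$ be integers and let $2\le s\le n$. Let $F$ be a rooted forest with at most $n$ vertices and maximum degree at most $\Delta$, whose $R$ roots are already embedded. Some of its non-root vertices are \emph{marked}. Let $X$ be a set of unused vertices. Assume the following.
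\begin{enumerate}
\item[(C1)] The images of the roots, the vertices of $X$ and all supplied vertices can make requests. A supplied vertex is always unused and outside $X$.
\item[(C2)] If $A,A'$ are disjoint sets of such vertices with $|A|,|A'|\ge s/k^2$ and $|A||A'|\ge s^2/k^2$, then there is a usable edge between them.
\item[(C3)] $(2\Delta)^t(R+2\log n)\le s$ for every $t\ge1$ with $k^t\le s$.
\end{enumerate}
Suppose that there are at least $|X|+10s$ marked vertices, or that, for some $j\ge0$, we have $|X|\le s/k^j$ and there are at least $20s/2^j$ marked vertices. Then $F$ can be embedded so that every vertex of $X$ is the image of a marked vertex and all other non-root vertices are mapped to supplied vertices. Condition (C1) is needed only within the following limits.
\begin{enumerate}
\item[(a)] No vertex holds more than $k^2$ vertices besides the images of its neighbors. At any time the procedure holds at most $|F|-|X|+5s$ vertices, and at the end it holds only images.
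\item[(b)] At most $5s\log n$ requests are made for edges outside the final embedding. If no vertex is supplied twice, then no vertex makes more than $2k^2\log n$ requests.
\end{enumerate}
\end{lemma}

\begin{proof}
We embed $F$ in phases, each of which embeds the next segment of the standard order. A vertex for which we give no other instruction is embedded by a request, and covered vertices are deleted from $X$. Phase $t$ will end with $|X|\le s/k^{t+1}$, so phase $t\ge1$ is needed only if $k^t\le s$. The segment of phase $0$ has $|X|+\lceil s/2\rceil$ marked vertices. That of phase $t\ge1$ has $\lceil8s/2^t\rceil\le9s/2^t$ marked vertices. We start with phase $0$ under the first hypothesis and with phase $j$ under the second. In both cases there are enough marked vertices.

\emph{Phase $0$.} At each marked vertex we look for a usable edge from the image of its parent to $X$, and use it if it exists. Suppose that $|X|>s/k$ at the end. By (C2), the search failed at fewer than $s/k$ parents, and thus for fewer than $\Delta s/k\le s/2$ marked vertices. So it succeeded more often than $X$ had elements, which is absurd.

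\emph{Phase $t\ge1$.} Here $|X|\le s/k^t$ at the start. Let the depth of a vertex of the segment be its distance from the prefix embedded so far. By Lemma~\ref{trees}(i) and (C3), at most $2\Delta^t(R+2\log n)\le2s/2^t$ vertices of the segment have depth at most $t$. While there is a marked vertex of depth greater than $t$, take a deepest one, select the path to it from its $t$-th ancestor, and discard the subtree of that ancestor. Each step discards at most $2\Delta^t$ marked vertices. We thus select at least $3s/(2\Delta)^t\ge3s/k^t$ disjoint downward paths in the segment. Each has $t+1$ vertices and ends at a marked vertex.

Let $i=\lfloor t/2\rfloor$ and $i'=\lceil t/2\rceil$. Using requests, grow from each $x\in X$ a complete $k^2$-ary tree of depth $i$, the \emph{crown} of $x$. A \emph{branch} at a vertex $w$ consists of a vertex supplied to $w$ and a complete $k^2$-ary tree of depth $i'-1$ grown from it.

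Suppose that we reach the top of a selected path while $|X|>s/k^{t+1}$, and let $w$ be the image of its parent. We grow branches at $w$ one at a time. If a usable edge joins a leaf of the new branch to a leaf of the crown of some $x\in X$, then we have a path on $i'+i+1=t+1$ vertices from a neighbor of $w$ to $x$. We embed the selected path on it, release the rest of this branch and crown, and move on. Otherwise we declare the branch \emph{dead} and keep it. If $w$ has $k^2$ dead branches, including those from earlier attempts, we give up on the selected path. All crowns and dead branches are released at the end of the phase.

There is no usable edge between the leaves of dead branches and the leaves of the remaining crowns. While $|X|>s/k^{t+1}$, the crowns have more than $s/k$ leaves if $t$ is even, and more than $s/k^2$ if $t$ is odd. By (C2), the dead branches have fewer than $s/k$ and $s$ leaves, respectively. A vertex with $k^2$ dead branches accounts for $k^{2i'}$ of these leaves. In both cases there are therefore fewer than $s/k^{t+1}$ such vertices, and we give up on fewer than $\Delta s/k^{t+1}\le s/k^t$ paths. We succeed on at most $s/k^t$ paths. So $|X|$ drops to at most $s/k^{t+1}$ before the paths run out.

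In one phase, at most $2s$ vertices are supplied to crowns and at most $2s$ to dead branches. The other branches have at most $(s/k^t)\cdot2k^{t-1}\le s$ vertices altogether. Apart from requests for images of its children, a vertex that is supplied at most once makes at most $2k^2$ requests in a phase. There are at most $\log_kn\le\frac34\log n$ phases with $t\ge1$. This gives (a) and (b).
\end{proof}

\subsection{Linking systems}

We use two results on the irreducible characters $\chi$ of $S_m$. The first is a special case of the bound of Larsen and Shalev~\cite{LaS}, which gives the exponent $3/4+o(1)$. The second is due to Liebeck and Shalev~\cite{LiS}.

\begin{theorem}\label{chars}
\begin{enumerate}
\item[(i)] If $m$ is sufficiently large and $h\in S_m$ has at most $\sqrt m$ fixed points, then $|\chi(h)|\le\chi(1)^{4/5}$ for every $\chi$.
\item[(ii)] $\sum_\chi1/\chi(1)=2+o(1)$ as $m\to\infty$.
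\end{enumerate}
\end{theorem}

\begin{lemma}\label{group}
Let $m$ be sufficiently large and let $\mathcal A_1,\dots,\mathcal A_{132}\subseteq S_m$ each have size at least $m!\,m^{-m/20}$. There are $\pi_1,\dots,\pi_{131}\in S_m$ such that $\mathcal A_{132}\pi_{131}\mathcal A_{131}\cdots\pi_1\mathcal A_1$ contains all even permutations or all odd permutations.
\end{lemma}

\begin{proof}
Call a random permutation \emph{$\rho$-spread} if, for all $t$, it takes prescribed values at $t$ given points with probability at most $\rho^t$. Let $\rho=m^{-3/4}$. As in the spread approximation method~\cite{KZ}, choose for each $i$ a maximal partial injection $\tau_i$ that is extended by at least $\rho^{|\tau_i|}|\mathcal A_i|$ members of $\mathcal A_i$. Let $g_i$ be uniform among these members, independently for different $i$. By maximality, $g_i$ satisfies the spread condition at points outside the domain of $\tau_i$. With $t=|\tau_i|$ we have $(m-t)!\ge\rho^tm!\,m^{-m/20}$ and $m!/(m-t)!\ge(m/e)^t$. Hence $t\le m/4$.

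Choose $\pi_1$ to map the range of $\tau_1$ outside the domain of $\tau_2$. Then $g=g_2\pi_1g_1$ is $\rho$-spread. Indeed, consider a set of conditions $g(x)=y$. A condition with $y$ in the range of $\tau_2$ prescribes a value of $g_1$ outside the range of $\tau_1$. Given $g_1$, any other condition prescribes a value of $g_2$ outside the range of $\tau_2$. After conditioning on its more likely sign, $g$ is $2\rho$-spread. Treating the other consecutive pairs in the same way, we obtain $66$ distributions $\nu_1,\dots,\nu_{66}$, each $2\rho$-spread and of constant sign.

Let $g,g'$ be independent with law $\nu_j$, and put $h=g^{-1}g'$. For $f\ge\sqrt m$, the probability that $h$ has at least $f$ fixed points is at most $\binom mf(2\rho)^f\le m^{-f/5}$. Let $\chi$ have degree $D>1$, and put $f_0=\max\{\sqrt m,\log D/(2\log m)\}$. Then $h$ has more than $f_0$ fixed points with probability at most $D^{-1/10}$.

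If $h$ has $f\le f_0$ fixed points, then $|\chi(h)|\le D^{9/10}$. For $f\le\sqrt m$ this follows from Theorem~\ref{chars}(i). Otherwise $m^f\le\sqrt D$, and so $f\le m/2$. Restrict $\chi$ to the copy of $S_{m-f}$ that permutes the points moved by $h$. By Frobenius reciprocity each irreducible constituent $\psi$ has degree at least $D/m^f\ge\sqrt D$. Hence $|\psi(h)|\le\psi(1)^{4/5}\le\psi(1)D^{-1/10}$, and we sum over the constituents.

Let $\widehat\nu_j$ be the average under $\nu_j$ of a unitary representation with character $\chi$. Since $D\ge m-1$, its Hilbert-Schmidt norm satisfies
\[
\|\widehat\nu_j\|^2=\mathbb E\chi(h)\le2D^{9/10}\le D^{10/11}.
\]
Take independent permutations with laws $\nu_1,\dots,\nu_{33}$, and insert fixed permutations between consecutive ones. Let $\nu$ be the law of the product. If $\Pi$ is the matrix of a uniformly random permutation, then Schur orthogonality gives $\mathbb E\|A\Pi A'\|^2=\|A\|^2\|A'\|^2/D$ for all matrices $A,A'$. Averaging over the $32$ inserted permutations, we get $\mathbb E\|\widehat\nu\|^2\le D^{-32}D^{30}=D^{-2}$. By Plancherel's formula and Theorem~\ref{chars}(ii),
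\[
\mathbb E\Big[m!\sum_g\nu(g)^2\Big]\le2+\sum_{\chi(1)>1}\frac1{\chi(1)}=2+o(1).
\]
For some choice of the inserted permutations, the support of $\nu$ therefore has size at least $m!/3$. It lies in one coset of the alternating group, and so it is more than half of that coset. The same holds for $\nu_{34},\dots,\nu_{66}$. The product of two such sets is a whole coset.
\end{proof}

Let $A$ and $P$ be disjoint sets of size $m$. A set $\Lambda$ disjoint from both is an \emph{$(A,P)$-linking system of length $\lambda$} if, for every bijection $\varphi:A\to P$, the set $A\cup\Lambda\cup P$ can be partitioned into paths of length $\lambda$ that join each $a\in A$ to $\varphi(a)$. In particular $|\Lambda|=m(\lambda-1)$.

\begin{proposition}\label{link}
Let $m$ be sufficiently large, and let $d\ge1000$ and $\ell\ge4$ be even. Suppose that $U\subseteq W$, that $(W,U)$ is $\mu$-joined, that $W$ $(d,\mu)$-expands into $U$, and that
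\[
(d/2)^{\ell/2-1}\ge\mu,\qquad1000(m\ell+d\mu)\le|U|\le\tfrac1{20}m\log m.
\]
Let $A_1,A_2,P_1,P_2$ be disjoint subsets of $W\setminus U$ of size $m$. Then Lemma~\ref{supply} can supply an $(A_1,P_1)$-linking system and a disjoint $(A_2,P_2)$-linking system, both of length $\lambda=266\ell+1$. Afterwards only the vertices of these systems are held, and only they and the four given sets hold anything.
\end{proposition}

\begin{proof}
We can \emph{connect} two vertices that each hold at most $d/2$ vertices by a path of length $\ell$, as follows. From one of them grow a tree with $\mu$ leaves at depth $\ell/2$, and from the other a tree with $\mu$ leaves at depth $\ell/2-1$. This can be done with at most $d/2$ children per vertex and at most $2\mu+\ell$ vertices per tree. Some edge joins the two sets of leaves. Keep the resulting path and release the rest. We will hold at most $532m\ell+4\mu+2\ell$ vertices at any time, so Lemma~\ref{supply} applies throughout.

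We construct the first system; the second is constructed in the same way. Let the vertices of $A_1$ request two vertices each, giving $m$ \emph{inputs} and $m$ \emph{outputs}. For any $\sigma\in S_m$ we could now connect the $i$-th input to the $\sigma(i)$-th output for all $i$. Let $\Lambda_\sigma\subseteq U$ be the set of interior vertices that this would use. Since $2^{|U|}\le m^{m/20}$, there is a family $\mathcal A$ of at least $m!\,m^{-m/20}$ permutations with the same set $\Lambda_\sigma$. Carry out the connections for one of them. We obtain a \emph{network}: a vertex set that can be partitioned into paths of length $\ell$ from the inputs to the outputs according to any $\sigma\in\mathcal A$. Build $132$ disjoint networks in this way.

We build one more network to correct the sign. Connect two newly supplied vertices twice, forming a cycle of length $2\ell$, and declare its vertices alternately inputs and outputs. By further requests add $m-\ell$ disjoint edges, each with an input and an output. This network has two perfect matchings from inputs to outputs that differ by an $\ell$-cycle. As $\ell$ is even, their signs differ. Each vertex of $A_1$ needs to hold fewer than $300$ vertices for all of this.

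Finally, connect $A_1$ to the inputs of the first network, the outputs of each network to the inputs of the next, and the outputs of the last network to $P_1$. Between the first $132$ networks, make these connections according to the permutations given by Lemma~\ref{group}. Every bijection from $A_1$ to $P_1$ is then realized, by paths of length $132\ell+1+134\ell$.
\end{proof}

We will use the two systems as follows. Suppose that a further set $W'$ of size $m$ has perfect matchings to both $P_1$ and $P_2$. Then any prescribed pairing of $A_1$ with $A_2$ is realized by disjoint paths of length $2\lambda+2$ whose interiors cover exactly $W'$, $P_1$, $P_2$ and the two systems. Indeed, use any bijection in the first system, follow the two matchings, and choose the bijection in the second system so that every path ends where it should.

\section{Embedding a spanning tree quickly}\label{sec:general}

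In this section we prove Theorem~\ref{general}. Write $L=\log n$ and root $T$ at a vertex that is not a leaf. All estimates below refer to the first $2n$ rounds, in which Breaker claims at most $2nb$ edges. They will show that Maker wins within this time.

\medskip\noindent\textbf{Maker's strategy.} There are two cases.

\medskip\noindent\textbf{Case I:} $T$ has at least $n/L^2$ leaves. Put
\[
w=\frac n{2L^2},\qquad\theta=\frac w{10},\qquad s=\frac n{L^4},\qquad k=\lceil10\Delta L\rceil,\qquad D=5k^2L.
\]
Maker guards with parameters $\theta$ and $D$, all vertices being fresh at first. Let $T_1$ be the shortest prefix of $T$ that contains $w$ leaves of $T$.

\textbf{Stage 1:} Maker embeds $T_1$ by requests, omitting these $w$ leaves. Then, as long as the parent of some omitted leaf has a dangerous image, he embeds that leaf by a request. The leaves that are still omitted are the \emph{slots}. We regard a slot as a copy of the image of its parent. The \emph{load} of an unused vertex is the number of slots joined to it by Breaker's edges.

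Let $X$ be the set of unused vertices of load at least $\theta$ at the end of this stage. Maker removes $X$ from $\Phi$. From now on, when the load of an unused vertex outside $X$ reaches $\theta$, he joins it to two slots that have not been assigned, and \emph{assigns} them to it. These moves have the same priority as guarding moves.

\textbf{Stage 2:} Maker embeds all remaining vertices of $T$ other than the slots, so as to cover $X$.

\textbf{Stage 3:} Maker claims a perfect matching between the slots and the unused vertices.

\medskip\noindent\textbf{Case II:} $T$ has fewer than $n/L^2$ leaves. Put $m=25n/L^2$, $\ell=2\lfloor L/10^5\rfloor$ and $\lambda=266\ell+1$. Let $d\ge1000$ be an even constant with $(d/2)^{\ell/2-1}\ge n$. Let $T_1$ be the prefix with $n/2$ vertices. By Lemma~\ref{trees}, it contains $m$ disjoint bare paths of length $2\lambda+2$ that avoid its open vertices, and so are bare in $T$. Maker fixes disjoint vertex sets $U,P_1,P_2$ of sizes $n/L,m,m$. He guards with $\theta=m/10$ and $D=\Delta+2d$, using four sets of fresh vertices. Initially these are $U$, $P_1$, $P_2$ and the set $\Phi$ of all other vertices.

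\textbf{Stage 1:} Maker embeds $T_1$ without the interiors of the $m$ paths, by requests to $\Phi$. Let $A_1$ and $A_2$ be the images of the first and last vertices of these paths.

\textbf{Stage 2:} Maker builds an $(A_1,P_1)$-linking system and an $(A_2,P_2)$-linking system inside $U$. The other vertices of $U$ then join $\Phi$, and $U$ ceases to be a separate fresh set.

\textbf{Stage 3:} Maker embeds the vertices outside $T_1$ by requests to $\Phi$. Exactly $m$ vertices now lie outside the embedding, the two systems, $P_1$ and $P_2$. He matches them perfectly to each of $P_1$ and $P_2$.

\subsection{Following Maker's strategy for Case I}

At most $q=4nb/\theta=O(bL^2)$ vertices become dangerous, and at most $2nb\Delta/\theta=O(b\Delta L^2)$ vertices ever reach load $\theta$. Both this number and $qD$ are $O(n/L^7)$. So there are $(1-o(1))w$ slots, and at least that many vertices are unused at all times. Apart from $X$ and the stars, at most $5sL+w/100$ unused vertices will leave $\Phi$. Thus $|\Phi|\ge w/2$ throughout.

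To schedule the assignments, add to the proof of Lemma~\ref{guard} a second box for each vertex. It has demand two, it is activated when the load reaches $\theta$, and its weight is the subsequent increase of the load divided by $\Delta$. Lemma~\ref{box} applies with $\beta=2b$, $p=2n$ and $\gamma=1$. A vertex with an incomplete star has Breaker degree at most $\theta+O(q+bD)=\theta+o(w)$. A vertex waiting for slots has load at most $\theta+O(b\Delta L)=\theta+o(w)$, and at most $w/100$ slots are ever assigned. So all these moves can be made, and Maker can follow Stage~1.

\medskip\noindent\textbf{Stage 2.} A vertex of $X$ may belong to a star, and we must allow it to be supplied from there. We therefore cover copies of these vertices. Introduce a copy $x^*$ of every $x\in X$, whose edges and requests are those of $x$, and let $X^*$ be the set of copies. Let $F$ be the forest formed by the edges of $T$ outside $T_1$, rooted at the open vertices of $T_1$. Mark the leaves of $T$ that lie outside $T_1$. There are at least $w\ge|X|+10s$ of them.

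We apply Lemma~\ref{cover} to $F$ and $X^*$. Condition (C1) holds because copies are never supplied. Each edge of $K_n$ corresponds to at most four pairs, so at most $8nb+n$ pairs are not usable. Since
\[
s^2/k^2\ge n^2/(101\Delta^2L^{10})\ge nbL^2/101,
\]
condition (C2) holds. Condition (C3) holds because $R+2L\le5L$ and $k\ge10\Delta L$. By (b), a vertex and its copy make at most $4k^2L$ requests together. The vertex makes $O(\Delta)$ other requests in the game, so the limit $D$ is respected.

Now every $x^*$ is the image of a leaf $l_x$. As long as there is an $x\in X$ that is itself an image while $l_x$ is still mapped to $x^*$, Maker embeds $l_x$ anew by a request. This happens at most once for each $x$. He then maps every remaining $l_x$ to $x$. The result is an embedding in $M$ of $T$ without its slots, and it covers $X$.

\medskip\noindent\textbf{Stage 3.} Let $S$ be the set of slots and $W$ the set of unused vertices, so that $|S|=|W|$. At most $2nb\Delta=o(w^2)$ pairs in $S\times W$ are Breaker's. Maker uses Lemma~\ref{join}, with $\mu=w/1000$ and $d=1$, to make $(S,W)$ $\mu$-joined and to make each set expand into the other. We check that the requests in part (ii) of that lemma can be answered.

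The image of the parent of a slot was not dangerous at the end of Stage~1. Its star, if it has one, therefore avoids $X$, and its requests are answered in $W$. A vertex of $W$ lies outside $X$. So either two slots have been assigned to it, or its load is less than $\theta$ and Maker can assign two slots to it now. Lemma~\ref{hall} gives the matching, which completes a copy of $T$.

The number of moves is at most $n+O(n/L^7)+5sL+O(w)=n+O(n/L^2)$.

\subsection{Following Maker's strategy for Case II}

Here $q=O(bL^2)$ and $qD=o(m)$. In Stage~2 Maker applies Lemma~\ref{join} to $(W,U)$, where $W=U\cup A_1\cup A_2\cup P_1\cup P_2$ and $\mu=|U|/(10^4d)$. This takes $O(n/L)$ moves, and Breaker owns only $o(\mu^2)$ edges. The inequalities in Proposition~\ref{link} hold, so $M$ contains the two linking systems.

Let $W'$ be the set of $m$ vertices left in Stage~3. For $i=1,2$, Maker applies Lemma~\ref{join} to $(P_i,W')$ in both directions, with $\mu=m/1000$ and with $1$ in place of $d$. Vertices of $W'$ direct their requests to $P_i$. Vertices of $P_i$ direct theirs to $\Phi$, and the answers lie in $W'$.

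Each set of fresh vertices keeps at least $m/2$ elements for as long as it is in use, so Lemma~\ref{guard} applies throughout. Lemma~\ref{hall} gives the two matchings, and the remark after Proposition~\ref{link} completes the $m$ bare paths. The game lasts $n+O(n/L)$ moves. This proves Theorem~\ref{general}.\hfill$\Box$

\section{Embedding a tree of bounded degree against the optimal bias}\label{sec:sharp}

In this section we prove Theorem~\ref{sharp}. Constants may depend on $\Delta$ and $\varepsilon$, and we assume $\varepsilon\le1/2$. Put $\gamma=\varepsilon/20$ and $N=\min\{(1-\gamma)n,\,2\sqrt{nb\log n}\}$. Then
\begin{equation}\label{N}
b\log n\le(1-10\gamma)N,\qquad nb\le2N^2/\log n,\qquad N\ge\sqrt n.
\end{equation}
We show that Maker wins within $n+O(N)$ moves. Let
\[
k=(2\Delta)^{100},\qquad d=2k^2,\qquad\delta=\frac1{1000d},\qquad\theta=\frac{\delta^2\gamma N}{200},\qquad m=\frac{C_1N}{\log n},
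\]
where $C_1\ge10^4\delta^{-4}$ is a constant fixed below. Root $T$, and let $T_1$ be its prefix with $n-N\ge\gamma N$ vertices.

\medskip\noindent\textbf{Case I:} $T_1$ has at least $4\Delta m$ leaves. Choose $3m$ leaves of $T$ in $T_1$ whose parents are distinct and not open. Let $d_*=2d$.

\medskip\noindent\textbf{Case II:} $T_1$ has fewer than $4\Delta m$ leaves. Let $\ell=2\lfloor\gamma\log n/(10^5\Delta C_1)\rfloor$ and $\lambda=266\ell+1$. By Lemma~\ref{trees} we can choose $m$ disjoint bare paths of length $2\lambda+2$ in $T_1$ that avoid its open vertices. They have at most $\gamma N/2$ vertices in total. Let $d_*\ge2d$ be an even constant with $(d_*/2)^{\ell/2-1}\ge n$.

\medskip\noindent\textbf{Maker's strategy.} Maker fixes a set $Y$ of $\gamma N$ vertices and declares all other vertices fresh. During the first two stages he guards with parameters $\theta$ and $D=\Delta+2d_*$.

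\textbf{Stage 1:} Maker embeds $T_1$ by requests, omitting the chosen leaves or the interiors of the chosen paths. Let $H$ be the set of unused vertices outside $Y$ at the end of this stage. Let $W$ consist of all unused vertices and the images of all vertices with an unembedded neighbor. Then $(1-\gamma)N\le|H|\le|W|\le2N$.

\textbf{Stage 2:} With $\mu_*=\gamma N/(10^4d_*)$, Maker makes $(W,H)$ $\mu_*$-joined and makes $W$ $(d_*,\mu_*)$-expand into $H$. He then stops guarding. Call a vertex \emph{safe} if it is not dangerous at this moment.

\textbf{Stage 3:} In Case~I, Maker chooses a set $Q=Q_1$ of $2m$ safe images of parents of chosen leaves. In Case~II he chooses disjoint sets $Q_1,Q_2$ of $2m$ safe vertices of $Y$, and puts $Q=Q_1\cup Q_2$. Let $y_j=2^{j+1}m$ and $\mu_j=\delta y_j$, and define $J$ by $\gamma N/10<y_J\le\gamma N/5$. Note that $1\le J\le\log_2\log n$.

Maker chooses disjoint sets $Y_0,\dots,Y_J\subseteq Y\setminus Q$ of safe vertices, with $|Y_j|=y_j$, such that every safe vertex has at most $\delta^2y_j/60$ neighbors in $Y_j$ in Breaker's graph. Put $W_j=Y_j\cup Y_{j+1}$. For $j=0,1,\dots,J-1$, in this order, he makes $(Q\cup W_j,W_j)$ $\mu_j$-joined. Finally he makes $(W,W)$ $\mu_J$-joined.

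\subsection{Following Maker's strategy}

Apart from guarding, the first two stages take at most $n+C_2N$ moves by Lemma~\ref{join}, where $C_2$ depends only on $d_*$ and $\gamma$. By~\eqref{N}, the number of vertices that become dangerous in the first $2(n+C_2N)$ rounds is at most $q=C_3N/\log n$, for a constant $C_3$. Since $qD=o(N)$, the two stages end within this time. In Case~I the constants $d_*$, $C_2$ and $C_3$ do not depend on $C_1$. We fix $C_1$ to be at least this value of $C_3$, so that $q\le m$ in Case~I.

During these stages
\[
|\Phi|\ge N-\gamma N-qD-2d_*\mu_*\ge(1-3\gamma)N.
\]
The bound required in Lemma~\ref{guard} is at most $\gamma N+(1+\gamma)(1-10\gamma)N+o(N)$, which is smaller. So Maker can guard. Breaker owns $O(nb)=o(N^2)$ edges, and the requests of Stage~2 are answered in $H$. Hence Maker can follow Stages~1 and~2.

In Stage~3 the sets $Q_i$ exist by the bounds on $q$. At least $\gamma N/2$ vertices of $Y\setminus Q$ are safe, and we choose the sets $Y_j$ at random among them. A safe vertex has in expectation at most $\delta^2y_j/100$ neighbors in $Y_j$ in Breaker's graph. By the Chernoff bound for the hypergeometric distribution, a suitable choice exists.

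We have $|Q\cup W_j|\le5y_j$ and $|W_j|=3y_j$. So at the start of Stage~3 Breaker owns at most $\mu_j^2/4$ pairs in $(Q\cup W_j)\times W_j$. Lemma~\ref{join} needs $500y_j/\delta^2$ moves for this pair, and at most $1000y_j/\delta^2$ for this pair and the earlier ones together. As $b\le m/C_1$, Breaker gains at most $2000by_j/\delta^2\le\mu_j^2/4$ further pairs in that time. Thus the lemma applies for every $j<J$. It also applies to $(W,W)$, since Breaker owns $o(N^2)$ edges. Altogether Maker makes $n+O(N)$ moves.

\subsection{Finding the tree in Maker's graph}

No more moves are made. We show that the embedding from Stage~1 extends to a copy of $T$ in $M$.

\medskip\noindent\textbf{Step 1: a chain of expanding sets.} Choose $Q_i'\subseteq Q_i$ of size $m$. Apply Lemma~\ref{clean}, with parameters $3d$ and $\mu_0$, to the pairs $(Q,Y_0)$, $(Y_0,Y_0)$ and $(Y_0,Q_i')$, and let $Z$ be the resulting set. Put $U_0=Y_0\setminus Z$. Let $P_i$ be a set of size $m$ with $Q_i'\setminus Z\subseteq P_i\subseteq Q_i\setminus Z$, and let $P$ be the union of the sets $P_i$. Then $P$ and $U_0$ each $(3d,\mu_0)$-expand into $U_0$, and $U_0$ $(3d,\mu_0)$-expands into each $P_i$.

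Given $U_j$ with $j<J$, apply Lemma~\ref{clean} first to $(Y_{j+1},U_j)$, and then to the remaining part of $Y_{j+1}$ paired with itself. We get a set $U_{j+1}\subseteq Y_{j+1}$ that $(3d,\mu_j)$-expands into $U_j$ and $(3d,\mu_{j+1})$-expands into itself. Every $U_j$ has size at least $0.9y_j$. For $j<J$, Lemma~\ref{supply} with parameters $d$ and $\mu_j$ answers requests by $U_j\cup U_{j+1}$ with vertices of $U_j$. For $j=0$ we include $P$ among the vertices that may make requests.

\medskip\noindent\textbf{Step 2: preparing the last $m$ vertices.} Here we use Lemma~\ref{supply} for $(W,H)$, with parameters $d_*$ and $\mu_*$. In Case~I, embed by requests the $2m$ chosen leaves whose parents are not mapped into $P_1$. In Case~II, let $A_1$ and $A_2$ be the images of the first and last vertices of the chosen paths, and obtain two linking systems from Proposition~\ref{link}. Its inequalities hold because $m\ell,d_*\mu_*\le N/10^4$ and $|H|\le2N\le m\log m/20$. In both cases at most $0.6|H|$ vertices are held.

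From now on the vertices of $P$ and of the linking systems count as used. Let $F$ be the forest of edges of $T$ outside $T_1$, rooted at the open vertices of $T_1$. There are exactly $|F|+m$ unused vertices. It suffices to embed $F$ so that the $m$ vertices left over have a perfect matching to each $P_i$. In Case~I this matching embeds the last $m$ leaves. In Case~II we use the remark after Proposition~\ref{link}.

\medskip\noindent\textbf{Step 3: vertices that do not expand into $U_J$.} Let $W^*$ consist of the unused vertices outside $U_0\cup\dots\cup U_J$ and the images of the roots of $F$. Lemma~\ref{clean} gives a set $Z_0\subseteq W^*$ of size at most $\mu_J$ such that $W^*\setminus Z_0$ $(2d,\mu_J)$-expands into $U_J$. By Lemma~\ref{supply}, requests by $(W^*\setminus Z_0)\cup U_J$ can be answered in $U_J$.

Continuing the process of Step~2, supply $2d$ vertices of $H$ to each vertex of $Z_0$, and call them its \emph{helpers}. There is room for this, as $2d\mu_J\le N/500$. The helpers are distinct unused vertices of $W^*$, but they may lie in $Z_0$. Let $Z_{i+1}$ be the set of vertices of $Z_i$ with more than $d$ helpers in $Z_i$. Then $|Z_i|\le\mu_J/d^i$, so $Z_{h+1}=\emptyset$ for some $h\le\log_kn$. For each $x\in Z_i\setminus Z_{i+1}$, fix $d$ helpers outside $Z_i$. From now on the requests of $x$ are answered with these helpers, which count as held only when they are so supplied.

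\medskip\noindent\textbf{Step 4: covering the sets one at a time.} We embed $F$ in rounds, one for each of the sets
\[
Z_h,\ Z_{h-1},\ \dots,\ Z_0,\ W^*,\ U_J,\ U_{J-1},\ \dots,\ U_1.
\]
In each round we use Lemma~\ref{cover} to cover the set $X$ of unused vertices of the current set. Put $s_j=k^2\mu_j=y_j/2000$. In the rounds of $Z_i$ and $W^*$ we take $s=s_J$ and answer requests as in Step~3. In the round of $U_{j+1}$ we take $s=s_j$ and answer requests in $U_j$.

The \emph{remaining forest} consists of the edges of $F$ that are not yet embedded, and is rooted at its embedded vertices. In the last round we mark all its non-root vertices and embed all of it. In any other round we mark an initial segment of its standard order. The segment has $\lceil20s/2^i\rceil$ vertices in the round of $Z_i$, and $|X|+\lceil10s\rceil$ vertices otherwise. We apply Lemma~\ref{cover} to this prefix together with the children of its open vertices, leaving the added children unmarked.

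Since unmarked vertices are mapped to supplied vertices, all roots of the new remaining forest lie on vertices supplied in the round just completed. If there were $R$ roots, there are now at most $\Delta(R+2\log n)$. There are at most $\log_kn+J+2$ rounds, so $R\le n^{0.02}$ throughout.

We check the hypotheses of Lemma~\ref{cover}. Condition (C2) follows from Stage~3, since $s_j/k^2=\mu_j$. Condition (C3) holds because $s\ge n^{0.4}$ and $(2\Delta)^t\le s^{0.01}$ whenever $k^t\le s$. In the round of $Z_i$ we also have $|X|\le s/k^i$.

For (C1), suppose inductively that at the start of the round of $Z_i$ all of $Z_{i+1}$ is used and no root lies in it. A vertex outside $Z_{i+1}$ is supplied only with vertices outside $Z_i$. So all requests in this round come from outside $Z_{i+1}$, and all answers lie outside $Z_i$, which continues the induction. If $x\in Z_{i'}\setminus Z_{i'+1}$ makes a request in this round, then $i'\le i$. Its $d$ fixed helpers lie outside $Z_{i'}$, so they belong to none of the sets covered so far, and they are supplied only to $x$. By (a), no vertex needs to hold more than $k^2+\Delta\le d$ vertices. In the round of $W^*$ no request comes from $Z_0$, so all answers lie in $U_J$. In the round of $U_{j+1}$ the roots lie in $U_{j+1}$, and $U_j$ is still untouched.

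It remains to check the sizes. By (a), at most $60s_J$ vertices of $U_J$ are ever held, and at most $16s_j$ vertices of $U_j$ for $1\le j<J$. Since $60s_j+5d\mu_j<0.1y_j$, Lemma~\ref{supply} applies. The remaining forest always has $m$ fewer non-root vertices than there are unused vertices. Before any round but the last, the set $U_j$ that answers requests has at least $0.8y_j$ unused vertices, and $y_j\ge4m$. So at least $|X|+y_j/2$ vertices are there to be marked, which is enough. In the last round there are $|X|+|U_0|-m\ge|X|+10s_0$ marked vertices, and at most $|U_0|-m+5s_0\le|U_0|-5d\mu_0$ vertices are held.

\medskip\noindent\textbf{Step 5: the final matchings.} Now $F$ is embedded, and the unused vertices form a set $W'\subseteq U_0$ of size $m$. These are exactly the vertices of $U_0$ that are not held. The vertices of $P$ hold nothing in $U_0$, so Lemma~\ref{supply} shows that $P_i$ $(1,\mu_0)$-expands into $W'$. By Step~1, $W'$ $(1,\mu_0)$-expands into $P_i$, and by Stage~3 the pair $(P_i,W')$ is $\mu_0$-joined. Lemma~\ref{hall} gives the required matchings. This proves Theorem~\ref{sharp}.\hfill$\Box$

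\section{Concluding remarks and open problems}\label{sec:open}

\begin{description}
\item[Trees of small radius.] The following argument adapts Breaker's strategy in the diameter game of Balogh, Martin and Pluh\'ar~\cite{BMP} so that it works for all possible centers at once.

\begin{proof}[Proof of Proposition~\ref{breaker}]
Fix a Hamilton cycle of $K_n$, and call two vertices \emph{partners} if they are adjacent on it. A path is \emph{forbidden} if it consists of two edges of the cycle, or if it joins two partners and has length between $2$ and $r$. If $M$ contains no forbidden path, then every vertex is at distance more than $r$ from one of its partners. In that case $M$ has no spanning tree of radius at most $r$.

After Maker claims an edge $e$, Breaker claims every free edge that would complete a forbidden path through $e$. For $r=2$ there are at most four such edges. For $r\ge3$ we may assume that $b=\lceil C_rn^{1-1/(r-1)}\rceil$. Breaker additionally claims $\lfloor b/4\rfloor$ free edges at each end of $e$, or as many as there are, which keeps $\Delta(M)\le5n/b$. A forbidden path between partners that lacks one edge consists of two paths of $M$ that start at these partners. One of them contains $e$, and they have at most $r-2$ other edges. So Breaker has to block $O_r((n/b)^{r-2})$ edges, which is at most $b/2$ if $C_r$ is large.

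Finally, the complete $\lceil n^{1/r}\rceil$-ary tree of depth $r$ has a subtree on $n$ vertices that contains its root.
\end{proof}

\item[Bias against maximum degree.] Let $b=n^\alpha$ and $\Delta=n^\varepsilon$. Maker builds every tree quickly if $\alpha+2\varepsilon<1$. Breaker can stop some tree if $\varepsilon>1/r$ and $\alpha>1-1/(r-1)$ for an integer $r\ge2$. The region between these bounds is open. Our results also do not settle whether Maker can build every tree of maximum degree $cn$ when $b=1$; see~\cite{FHK,Adamski}.

\begin{problem}
For which pairs $(\alpha,\varepsilon)$ can Maker build every spanning tree of maximum degree at most $n^\varepsilon$ against bias $n^\alpha$? Does the answer change if he has only $n+o(n)$ moves?
\end{problem}

\item[The duration near the threshold.] When $b$ is of order $n/\log n$, Theorem~\ref{sharp} gives $O(n)$ moves but not $n+o(n)$. In our strategy the expanders then have a linear number of edges.

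\begin{problem}
Can Maker build every spanning tree of bounded degree within $n+o(n)$ moves against bias $(1-\varepsilon)n/\log n$?
\end{problem}
\end{description}

\end{document}
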